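\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}

\title{Lower order terms in G\'al's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewko and Radziwi\l\l{} proved that the largest normalized GCD sum over $N$ integers, and the largest spectral norm of the associated matrix, are both asymptotic to $6e^{2\gamma}\pi^{-2}(\log\log N)^2$. We obtain complete asymptotic expansions of both quantities, and find that their difference has order $\log\log N$. We then approximate each by an Euler product and determine the exact order of the error. For the spectral norm this is $(\log N)^{-2/3}\log\log N$. For the GCD sum it is $(\log N)^{1/\sqrt e-1}/\log\log N$, which is also the order of the amount by which the best set of divisors fails to be extremal.
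\end{abstract}

\maketitle

\section{Introduction}

Let $n_1<\dots<n_N$ be positive integers. The GCD sum
\begin{equation}\label{gcd}
\frac1N\sum_{i,j\le N}\frac{(n_i,n_j)^2}{n_in_j}
\end{equation}
is $12/N$ times the variance of $\sum_i\{n_ix\}$, which accounts for its role in metric number theory. Write $\Gamma(N)$ for the supremum of (\ref{gcd}) over all choices of the $n_i$. Write $\Lambda(N)\ge\Gamma(N)$ for the supremum of the spectral norm of the matrix with entries $(n_i,n_j)^2/(n_in_j)$.

Answering a question of Erd\H{o}s, G\'al \cite{Gal} showed that $\Gamma(N)\asymp(\log_2N)^2$, where $\log_k$ is the $k$-fold iterated logarithm. Lewko and Radziwi\l\l{} \cite{LR} found the constant and settled the spectral problem:
\begin{equation}\label{LR}
\Gamma(N)\sim\Lambda(N)\sim\kappa(\log_2N)^2,\qquad \kappa:=\frac{6e^{2\gamma}}{\pi^2}.
\end{equation}
With other parameters their argument gives $\Lambda(N)\le\kappa(\log_2N+\log_3N+O(1))^2$. Much is known when the summand in (\ref{gcd}) is raised to a power $\alpha<1$ (see \cite{ABS,BS,BT}), and Yang \cite{Yang} has treated exponents tending to $1$. For G\'al's original problem we know of no asymptotic formula sharper than (\ref{LR}).

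Our first result is a complete expansion, in which the two problems separate at the third term. Let $\cF_1$ be the set of finitely supported $f:\mathbb Z\to[0,1]$ with $\sum f(j)^2=1$, and let $\cF_0\subset\cF_1$ consist of the normalized indicator functions of intervals. Let $H$ denote Shannon entropy, put $\cE(f)=\sum_j(f(j+1)-f(j))^2$, and define
$$
\phi_i(u)=\inf_{f\in\cF_i}\big(\cE(f)+uH(f^2)\big),\qquad
C_i=1-\log2+\frac12\int_0^\infty\big(2\cdot\one_{u>1}-\phi_i(u)\big)\frac{du}u .
$$
In particular $\phi_0(u)=\min_{k\ge1}(2/k+u\log k)$.

\begin{theorem}\label{thm:exp}
As $N\to\infty$,
\begin{align*}
\Gamma(N)&=\kappa\big(\log_2N+\log_3N+C_0+o(1)\big)^2,\\
\Lambda(N)&=\kappa\big(\log_2N+\log_3N+C_1+o(1)\big)^2,
\end{align*}
and
$$
C_1>C_0=-\sum_{k\ge1}\frac{\log\big(k(k+1)\log(1+1/k)\big)}{k(k+1)}=-1.01\ldots.
$$
For every fixed $J\ge1$, each $o(1)$ has the form
$$
\sum_{1\le j<J}\frac{P_{i,j}(\log_3N)}{(\log_2N)^j}+O\Big(\Big(\frac{\log_3N}{\log_2N}\Big)^J\Big)
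$$
with polynomials $P_{i,j}$ of degree at most $j$.
\end{theorem}

One can go beyond all powers of $\log_2N$ by keeping the primes in the main term. Set
\begin{equation}\label{M}
M_i(N)=\min_{t>0}\ N^t\prod_p\frac{p+1}{p-1}\exp\Big(-\frac{\phi_i(pt)}p\Big).
\end{equation}
Our two main theorems give the true order of the error in these approximations.

\begin{theorem}\label{thm:spec}
For all large $N$ we have $\Lambda(N)<M_1(N)$, and
$$
M_1(N)-\Lambda(N)\asymp\frac{\log_2N}{(\log N)^{2/3}}.
$$
\end{theorem}

The lower bounds in \cite{Gal,LR} come from the set of all divisors of one integer. Let $\Gamma_{\rm div}(N)$ be the supremum of the normalized GCD sum over such sets with at most $N$ elements. (For $\alpha=\frac12$ these sets are studied in \cite{BT}.)

\begin{theorem}\label{thm:gcd}
For all large $N$ we have $\Gamma(N)>M_0(N)$, and
$$
\Gamma(N)-M_0(N)\asymp\frac{1}{(\log N)^{1-1/\sqrt e}\,\log_2N}.
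$$
On the other hand $\Gamma_{\rm div}(N)=M_0(N)+O((\log_2N)^3/\log N)$.
\end{theorem}

Thus sets of divisors account for every term of the expansion of $\Gamma(N)$, and yet no large set of divisors is extremal.

The proofs start from the random model of \cite{LR}. Its logarithm is close to the symbol of a Laplacian on the lattice of exponent vectors. This makes $\Lambda(N)$ a Faber--Krahn problem and $\Gamma(N)$, to a first approximation, an edge-isoperimetric problem. On the Hamming cube the difference between two such problems is familiar, as is the use of entropy to study them \cite{BLL,Sam1}. The hardest step is the upper bound in Theorem \ref{thm:gcd}. There we must bound the variance of the boundary degree of a set by its isoperimetric deficit, with the sharp constant. Samorodnitsky \cite{Sam2} has shown that nearly isoperimetric subsets of the cube are nearly regular. Our argument is different, and is a discrete relative of Gromov's proof of the isoperimetric inequality by the Knothe map \cite{Gromov}.

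\section{Notation}

Throughout, $N$ is large and
$$
L=\log N,\quad \ell=\log L,\quad R=\lfloor L^3\rfloor,\quad a_p=\log\frac{p+1}{p-1},\quad r_p=\frac p{(p-1)^2}.
$$
Note that $2/p\le a_p=2/p+O(p^{-3})$ and $1/p\le r_p=1/p+O(p^{-2})$. The parameters $t$ and $y$ are always related by $t=1/y$. We write $v_\pm=\max(\pm v,0)$.

We identify a positive rational with its vector of exponents $x=(x_p)$, a point of the lattice $\bigoplus_p\mathbb Z$ with basis $(\be_p)$. For a finitely supported real function $f$ on the lattice let
$$
Q(f)=\sum_{x,x'}f(x)f(x')\prod_pp^{-|x_p-x'_p|},\qquad \cE_p(f)=\sum_x(f(x+\be_p)-f(x))^2 .
$$
By translation invariance, $\Gamma(N)$ is the supremum of $Q(\one_S)/N$ over sets $S$ of $N$ lattice points. Likewise $\Lambda(N)$ is the supremum of $Q(f)$ over $\ell^2$ unit vectors $f\ge0$ supported on at most $N$ points.

We use $\EE$ and $\PP$ for a random lattice point $x$ with a finitely supported law $\mu$. Given a finite set $\cP$ of primes, we reveal first the coordinates outside $\cP$, and then those in $\cP$ in increasing order. The \emph{past} of $p\in\cP$ is what is revealed before $x_p$. Given the past, $\mu_p$ is the law of $x_p$ and $\EE_p$ is the expectation. If $H^*$ is the joint entropy of the coordinates outside $\cP$, then
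\begin{equation}\label{chain}
\prod_{p\in\cP}\mu_p(x_p)\ge\mu(x),\qquad \sum_{p\in\cP}\EE H(\mu_p)=H(\mu)-H^* .
\end{equation}

\section{The random model}

Let the $X(p)$ be independent and uniform on the unit circle, with expectation $\mathbb E$. Put
$$
\widehat f=\sum_xf(x)\prod_pX(p)^{x_p},\qquad
K_p=\sum_{j\in\mathbb Z}p^{-|j|}X(p)^j=\frac{1-p^{-2}}{|1-X(p)/p|^2}.
$$
The product of the $K_p$ is $|\zeta(1,X)|^2/\zeta(2)$ in the notation of \cite{LR}. As in \cite{ABS,LR}, orthogonality gives
\begin{equation}\label{model}
Q(f)=\mathbb E\Big[|\widehat f|^2\prod_pK_p\Big],\qquad \cE_p(f)=\mathbb E\big[|\widehat f|^2|1-X(p)|^2\big].
\end{equation}
Primes on which $\widehat f$ does not depend may be left out of the product. We have $\log K_p=a_p-\log(1+r_p|1-X(p)|^2)$ and $\log(1+4r_p)=2a_p\ge4/p$. Concavity of the logarithm therefore gives
\begin{equation}\label{symbol}
a_p-r_p|1-X(p)|^2\le\log K_p\le a_p-|1-X(p)|^2/p .
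\end{equation}
Also $\prod_{p>z}K_p=\exp(V_z+O(1/z))$, where $V_z=\sum_{p>z}2\operatorname{Re}X(p)/p$. We control this factor by the argument of \cite{LR}.

\begin{lemma}\label{lem:large}
If $z\ge L$ and $f$ is a unit vector supported on $n\le N$ points, then
$$
\mathbb E\big[V_z^2e^{|V_z|}|\widehat f|^2\big]\ll\frac{\log 2n}{z\log z}.
$$
\end{lemma}

\begin{proof}
Let $\sigma^2=4\sum_{p>z}p^{-2}\ll1/(z\log z)$ and $v_0=2\sigma\sqrt{\log2n}\ll1$. By Hoeffding's inequality and $|\widehat f|^2\le n$, for $v\ge v_0$ we have
$\mathbb E[\one_{|V_z|>v}|\widehat f|^2]\le2ne^{-v^2/2\sigma^2}\le e^{-v^2/4\sigma^2}$. Integration in $v$ gives the bound $O(v_0^2)$.
\end{proof}

\section{The one-dimensional problem}

The functions $\phi_i$ are concave and non-decreasing, with $0\le\phi_1\le\phi_0\le2$. For $f\in\cF_1$ let $j$ be a point where $f$ is largest, let $j'$ be the neighbour of $j$ where $f$ is larger, and put $z=1-f(j)^2$. Then $H(f^2)\ge z$ and $2-\cE(f)=2\sum f(n)f(n+1)\le4f(j')+2z$. Hence
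\begin{equation}\label{peak}
2-\cE(f)-uH(f^2)\le4f(j')-(u-2)z\le4\sqrt z-(u-2)z .
\end{equation}

\begin{lemma}\label{lem:phi}
{\rm(a)} We have $\phi_0(u)\ll u\log(2/u)$ for $u\le1$, and $0<2-\phi_1(u)\ll1/u$ for all $u>0$.

{\rm(b)} Requiring $f$ to be supported in $[1,R]$ increases $\phi_i(u)$ by at most $2/R$.

{\rm(c)} There is $c>0$ such that if $16\le u\le40$ and $\cE(f)+uH(f^2)\le\phi_1(u)+c$, then $f(j)^2\ge9/10$ and $f(j')^2\ge c$.
\end{lemma}

\begin{proof}
For the bound on $\phi_0$ take $k=\lceil2/u\rceil$. The choice $f=(\sqrt{1-z},\sqrt z)$ with $z$ small shows that $\phi_1(u)<2$. The rest of (a) follows from (\ref{peak}). So does (c), because for small $c$ the left side of (\ref{peak}) is then at least $(2-\phi_1(40))/2>0$.

For (b), cut $\mathbb Z$ into intervals of length $R$ at a uniformly random offset. Choose one interval with probability equal to its $f^2$-mass, restrict $f$ to it and normalize. On average this multiplies $\sum f(n)f(n+1)$ by $1-1/R$ and does not increase the entropy. It also preserves $\cF_i$.
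\end{proof}

Let $\Sigma_i(y)=\sum_p(a_p-\phi_i(p/y)/p)$, a sum of non-negative terms. Then $\log M_i(N)$ is the minimum of $tL+\Sigma_i(1/t)$, which is convex in $t$.

\begin{lemma}\label{lem:Sigma}
Let $G_i(u)=2\cdot\one_{u>1}-\phi_i(u)$ and $A_{i,j}=\int_0^\infty G_i(u)(-\log u)^j\,du/u$. For fixed $J$ and large $y$,
$$
\Sigma_i(y)=\log\kappa+2\log\log y+\sum_{0\le j<J}\frac{A_{i,j}}{(\log y)^{j+1}}+O\big((\log y)^{-J-1}\big).
$$
\end{lemma}

\begin{proof}
We have $\Sigma_i(y)=\sum_{p\le y}a_p+\sum_pG_i(p/y)/p+O(y^{-2})$. Mertens' formula, with the error term of the prime number theorem, evaluates the first sum. The function $G_i$ has bounded variation and is $O(\min(u,1/u)^{1/2})$. So the primes outside $[y^{1/2},y^{3/2}]$ contribute $O(y^{-1/4})$ to the second sum. By partial summation the others contribute
$$
\int_{y^{-1/2}}^{y^{1/2}}\frac{G_i(u)}{\log y+\log u}\,\frac{du}u+O\big((\log y)^{-J-1}\big),
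$$
and it remains to expand the denominator.
\end{proof}

For $y=L\ell e^w$ with $w$ bounded, $L/y+\Sigma_i(y)$ is therefore $(e^{-w}+2w+o(1))/\ell$ plus a quantity independent of $w$. By convexity the minimum in (\ref{M}) is attained, and at a point with
\begin{equation}\label{y}
y\sim L\ell/2 .
\end{equation}
For $y\asymp L\ell$, Lemma \ref{lem:phi}(a) also gives
\begin{equation}\label{small}
\sum_p\phi_i(pt)/p^2\ll t\ell^2 .
\end{equation}
We now choose one profile for each prime, much as one constructs Ramanujan's superior highly composite numbers.

\begin{lemma}\label{lem:select}
Let $i\in\{0,1\}$. There are $y\sim L\ell/2$ and $f_p$, for $p\le R$, such that $f_p$ minimizes $r_p\cE(f)+tH(f^2)$ among the $f\in\cF_i$ supported in $[1,R]$, and
$$
L-6\ell\le\sum_{p\le R}H(f_p^2)\le L-3\ell,\qquad
\sum_{p\le R}\big(a_p-r_p\cE(f_p)\big)\ge\log M_i(N)-O(t\ell^2).
$$
\end{lemma}

\begin{proof}
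With minima taken over this compact family, consider the convex function
$$
\Phi(t)=t(L-3\ell)+\sum_{p\le R}\Big(a_p-\min_f\big(r_p\cE(f)+tH(f^2)\big)\Big).
$$
For $y\asymp L\ell$ it equals $tL+\Sigma_i(y)+O(t\ell^2)$, by Lemma \ref{lem:phi} and (\ref{small}). So it too has a minimum at a point $t$ satisfying (\ref{y}).

Take minimizers $f_p$ for a parameter $t'>t$. Then $\Phi(t')\ge\Phi(t)\ge\Phi(t')+(t-t')(L-3\ell-\sum H(f_p^2))$, so their total entropy is at most $L-3\ell$. Letting $t'$ decrease to $t$, we get minimizers for $t$ with the same property. Approaching from the left gives minimizers with total entropy at least $L-3\ell$. Pass from one family to the other, one prime at a time. Each step changes the entropy by at most $\log R\le3\ell$, so some intermediate family satisfies the first claim. For this family the second sum is $\Phi(t)+O(t\ell)$.
\end{proof}

\section{Proof of Theorem \ref{thm:spec}}

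Since $M_1(N)\asymp\ell^2$, we must show that $\log M_1(N)-\log\Lambda(N)\asymp tL^{1/3}$, with $y$ as in (\ref{y}). Let $\mathcal B$ be the set of primes in $(20y,40y]$, so that $|\mathcal B|\asymp L$.

\subsection*{The lower bound for $\Lambda(N)$}
Take $y$ and $f_p$ from Lemma \ref{lem:select} with $i=1$. We use only the coordinates $p\le R$. Let $f(x)=\prod f_p(x_p)$, let $x$ have law $f^2$, and put $I_p=-\log f_p(x_p)^2$ and $I=\sum I_p$. Then $\EE I=L+O(\ell)$. Lemma \ref{lem:phi}(b),(c), applied to the primes of $\mathcal B$, show that $\sigma^2:=\operatorname{Var}I\gg L$.

Separating the atoms smaller than $R^{-4}$, we find that $\EE I_p^3\ll\ell^2H(f_p^2)+R^{-2}$. By the Berry--Esseen theorem, the distribution functions of $I$ and of each $I-I_p$ are thus within $O(\ell^2/\sigma)$ of normal ones with the same mean and variance.

Let $w=L^{1/3}$, $\chi(v)=(1-|v-L+w|/w)_+$ and $F=f\cdot\chi(I)$. On the support of $F$ we have $f^2\ge1/N$, so the support has at most $N$ points. The normal approximation gives $\|F\|^2\gg w/\sigma$, and it shows that $I-I_p$ lies in any given interval of length $2w$ with probability $O(w/\sigma)$.

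Wherever $f_p(j)>0$, the Euler--Lagrange equation reads
$$
r_p\big(2f_p(j)-f_p(j-1)-f_p(j+1)\big)=\big(r_p\cE(f_p)+tH(f_p^2)+t\log f_p(j)^2\big)f_p(j).
$$
Sum the identity $(a\alpha-b\beta)^2=(a-b)(a\alpha^2-b\beta^2)+ab(\alpha-\beta)^2$ over the edges of the lattice, with $a,b$ the values of $f$ and $\alpha,\beta$ those of $\chi(I)$. As $\chi$ is $1/w$-Lipschitz, this gives
$$
\sum_pr_p\cE_p(F)=\sum_xF(x)^2\Big(\sum_pr_p\cE(f_p)+t(\EE I-I(x))\Big)+O\Big(\frac1{w\sigma}\sum_pr_pD_p\Big),
$$
where $D_p=\sum_jf_p(j)f_p(j+1)\log^2(f_p(j)/f_p(j+1))$, summed over the edges on which $f_p>0$.

The inequality $ab\log^2(a/b)\le(a-b)^2$ gives $D_p\le\cE(f_p)\ll(p/y)^{1/2}$. If $p>20y$, then comparison of $f_p$ with a point mass shows that $z\ll(y/p)^2$ in (\ref{peak}). The two edges at the maximum of $f_p$ contribute $O(z^{1/4})$ to $D_p$ and the others $O(z)$, so $D_p\ll(y/p)^{1/2}$. Hence $\sum r_pD_p\ll1/\ell$. By (\ref{model}), (\ref{symbol}) and Jensen's inequality,
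$$
\log\Lambda(N)\ge\sum_{p\le R}\Big(a_p-\frac{r_p\cE_p(F)}{\|F\|^2}\Big)\ge\log M_1(N)-O\Big(t\ell^2+tw+\frac1{\ell w^2}\Big).
$$
The error is $O(tL^{1/3})$, as required.

\subsection*{The upper bound for $\Lambda(N)$}
Now let $t$ be a minimizer in (\ref{M}). Take an admissible unit vector $f\ge0$ with $Q(f)\ge\Lambda(N)-1/L\gg\ell^2$. Put $K=\prod_{p\le R}K_p\ll\ell^2$. Lemma \ref{lem:large} and Cauchy--Schwarz give $Q(f)=\mathbb E[K|\widehat f|^2]+O(\ell^2/L)$.

The function $K$ is a constant multiple of $|Z|^2$, where $Z=\prod_{p\le R}(1-X(p)/p)^{-1}$. If $F$ is the unit vector with $\widehat F$ proportional to $Z\widehat f$, then Jensen's inequality gives
$$
\log\mathbb E[K|\widehat f|^2]=-\log\mathbb E[K^{-1}|\widehat F|^2]\le\mathbb E[|\widehat F|^2\log K].
$$
By Rankin's trick, the terms of the Dirichlet series $Z$ with index above $e^{\ell^3}$ total $O(\ell e^{-\ell^2/3})$. Since $|Z|\gg1/\ell$ and $\log K\ll\ell$, we may discard them. Using (\ref{symbol}), we obtain a unit vector $F\ge0$, supported on at most $e^{L^*}$ points where $L^*=L+\ell^3$, with
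\begin{equation}\label{linear}
\log\Lambda(N)\le\sum_{p\le R}\big(a_p-\cE_p(F)/p\big)+O(1/L).
\end{equation}

Let $x$ have law $\mu=F^2$, let $\cP=\{p\le R\}$, and put $I=-\log\mu(x)$. Given the past of $p$, let $F_j$ be the square root of the law of the later coordinates conditioned on $x_p=j$. Expanding the squares gives
$$
\cE_p(F)=\EE\big[\cE(\sqrt{\mu_p})+T_p\big],\qquad T_p:=\sum_j\sqrt{\mu_p(j)\mu_p(j+1)}\,\|F_j-F_{j+1}\|^2 .
$$
Put $\delta_p=\cE(\sqrt{\mu_p})+ptH(\mu_p)-\phi_1(pt)\ge0$. From (\ref{chain}) and (\ref{linear}),
$$
\log\Lambda(N)\le\log M_1(N)-tw+O(t\ell^3),\qquad w:=(L^*-\EE I)+\sum_{p\le R}\frac yp\,\EE[\delta_p+T_p].
$$
All terms of $w$ are non-negative. We need $w\gg L^{1/3}$, so we may assume that $w\le L^{1/3}$. Since $\PP(I>L^*+v)\le e^{-v}$, we have $\EE|I-L^*|\le w+2$. With $w_1=10(w+2)$, the event $\mathcal A=\{|I-L^*|\le w_1\}$ thus has probability at least $9/10$. We argue as in the Cram\'er--Rao inequality that $I$ cannot be too concentrated.

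Call $p\in\mathcal B$ \emph{good} if $\delta_p\le c$, with $c$ from Lemma \ref{lem:phi}(c). This depends only on the past, and the expected number of primes in $\mathcal B$ that are not good is $O(w)$. For good $p$, let $j,j'$ be the points attached to $\sqrt{\mu_p}$ by that lemma, and set
$$
Y_p=\frac{\one_{x_p=j'}}{\mu_p(j')}-\frac{\one_{x_p=j}}{\mu_p(j)}.
$$
Otherwise set $Y_p=0$. These are bounded martingale differences. Let $G(v)$ be $(v-L^*)/(2w_1)$ truncated to $[-1,1]$. Then $\EE[G(I)\sum_{\mathcal B}Y_p]\ll\sqrt L$.

On the other hand, fix a past of probability $\pi$ for which $p$ is good. The functions $\Theta_k(v)=vG(-\log(\pi\mu_p(k)v))$ are $2$-Lipschitz, and
$$
\EE_p[G(I)Y_p]=\sum\big(\Theta_{j'}(F_{j'}^2)-\Theta_j(F_j^2)\big)\ge\sum\big(\Theta_{j'}(F_j^2)-\Theta_j(F_j^2)\big)-4\|F_j-F_{j'}\|,
$$
where the sums run over the later coordinates. Because $\mu_p(j)\ge e\mu_p(j')$, the last sum is at least
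$$
\EE_p[G(I+1)-G(I)\mid x_p=j]\ge\frac{\EE_p[\one_{\mathcal A}]-1/10}{2w_1}.
$$
Also $\|F_j-F_{j'}\|\ll\sqrt{T_p}$ and $\sum_{\mathcal B}\EE\sqrt{T_p}\ll\sqrt{Lw}$. Summing over $\mathcal B$ and averaging, we find that $L/w_1\ll\sqrt{Lw_1}$. Hence $w\gg L^{1/3}$. \qed

\section{Proof of Theorem \ref{thm:gcd}: the lower bound}\label{sec:lower}

We begin with sets of divisors. These are boxes in the lattice. The normalized GCD sum of a box with sides $k_p$ is $\prod\gamma_p(k_p)$, where $\gamma_p(k)=k^{-1}\sum_{i,j\le k}p^{-|i-j|}$. By (\ref{symbol}) we have $K_p\le e^{a_p}(1-(1-2/p)|1-X(p)|^2/p)$. Together with Jensen's inequality this gives
$$
a_p-\frac{2r_p}k\le\log\gamma_p(k)\le a_p-\Big(1-\frac2p\Big)\frac2{pk}\le a_p+t\log k-\Big(1-\frac2p\Big)\frac{\phi_0(pt)}p .
$$
By (\ref{small}) and Lemma \ref{lem:select} it follows that $\log\Gamma_{\rm div}(N)=\log M_0(N)+O(t\ell^2)$. This is the last assertion of the theorem.

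We next show that the box of Lemma \ref{lem:select} contains a better set. Let $y$ and the sides $k_p$ come from that lemma with $i=0$. Let $D$ be a large constant, and put
$$
s=L^{1/\sqrt e}/D,\qquad\eta=s/L,\qquad\theta=tL\asymp1/\ell,\qquad \mathcal Q=\{p:s<p\le L\}.
$$
The $O$-constants below are independent of $D$, for $N$ large in terms of $D$. Mertens' theorem gives
\begin{equation}\label{lambda}
\lambda:=\sum_{p\in\mathcal Q}\frac2p=1+\frac{2\sqrt e\log D+O(1)}\ell .
\end{equation}
For $p\in\mathcal Q$ we have $k_p=2y/p+O(1)$, which is much larger than $j_p:=\lfloor L/p\rfloor$. Let $\mu_p$ be the probability on $[1,k_p]$ with successive masses
$$
h_p\cdot\big(e^{-\eta j_p},\dots,e^{-2\eta},e^{-\eta},1,\dots,1,e^{-\eta},e^{-2\eta},\dots,e^{-\eta j_p}\big).
$$
For the other $p\le R$ let $\mu_p$ be uniform on $[1,k_p]$, and let $\mu=\prod\mu_p$. The level sets $S_v=\{\mu>v\}$ satisfy $\int_0^\infty|S_v|\,dv=1$ and
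$$
\int_0^\infty Q(\one_{S_v})\,dv=\sum_{x,x'}\min(\mu(x),\mu(x'))\prod_pp^{-|x_p-x_p'|}=:\Xi .
$$
So some level set $S$ has $Q(\one_S)/|S|\ge\Xi$. (The same passage between sets and weights appears in \cite{HM}.) Since $|S|\le N/L^3$, we may take $\lfloor N/|S|\rfloor$ disjoint translates and add arbitrary points. Thus $\Gamma(N)\ge(1-L^{-3})\Xi$.

In $\Xi$ keep only the pairs with $|x_p-x_p'|\le1$ for all $p\in\mathcal Q$. If $n_\pm$ is the number of $p$ with $\mu_p(x_p)=e^{\pm\eta}\mu_p(x_p')$, then
$$
\min(\mu(x),\mu(x'))=e^{\eta\min(n_+,n_-)}\prod_p\min(\mu_p(x_p),\mu_p(x_p')).
$$
For $p\in\mathcal Q$, the weights $p^{-|x_p-x'_p|}\min(\mu_p(x_p),\mu_p(x_p'))$ of the retained pairs add up to $\Phi_p=1+2(1-h_p)/p$. Normalizing them to independent probability measures, we get
$$
\Xi\ge\big(1+\eta\,\PP(n_+=n_-=1)\big)\prod_{p\in\mathcal Q}\Phi_p\prod_{p\notin\mathcal Q}\gamma_p(k_p).
$$

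Put $\varepsilon_p=p/L+s/p$, so that $\sum_{\mathcal Q}\varepsilon_p/p\ll1/\ell$. Since $\eta j_p\le s/p$, both $h_p$ and $1/k_p$ are $\frac12pt(1+O(\varepsilon_p))$. Therefore
$$
h_p-\frac1{k_p}\le\frac{\eta j_p(j_p+1)h_p}{k_p}=\frac{\eta\theta^2}4(1+O(\varepsilon_p)),
$$
and so
$$
\log\Phi_p\ge a_p-\frac{2r_p}{k_p}-\frac{\eta\theta^2}{2p}(1+O(\varepsilon_p))-O(p^{-2}).
$$
The probability that $p$ is counted by $n_+$, or equally by $n_-$, is
$$
\pi_p=\frac{2h_p}{p\Phi_p}\sum_{1\le n\le j_p}e^{-\eta n}=\frac\theta p(1+O(\varepsilon_p)).
$$
With $\pi=\sum\pi_p$ we deduce that
$$
\PP(n_+=n_-=1)\ge\Big(\pi^2-\sum\pi_p^2\Big)(1-2\pi)=\frac{\theta^2}4\big(\lambda^2+O(1/\ell)\big).
$$
Collecting these estimates and using Lemma \ref{lem:select},
$$
\log\Xi\ge\log M_0(N)+\frac{\eta\theta^2}4\big(\lambda^2-\lambda+O(1/\ell)\big)-O(t\ell^2+1/s+\eta^2).
$$
For large fixed $D$, (\ref{lambda}) shows that the middle term is $\gg L^{1/\sqrt e-1}\ell^{-3}$. It dominates the last term because $1/\sqrt e>1/2$. As $M_0(N)\asymp\ell^2$, the lower bound follows.

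\section{The isoperimetric estimate}

In this section and the next, $t$ is a minimizer in (\ref{M}) for $i=0$, and $D$ is a new large constant. Put
$$
s=DL^{1/\sqrt e},\quad s_0=s/\ell^2,\quad\cP=\{p:s_0<p\le8y\},\quad\psi_p=\frac{\phi_0(pt)}p,\quad b=\sum_{p\in\cP}\psi_p-tL .
$$
Then $\sum_{\cP}2/p=1+o(1)$, $|b|\ll1/\ell$ and $\ell^2/s_0\le ts_0$. We take $N$ large in terms of $D$. Only the constants in terms $O(ts_0)$ may depend on $D$.

A set $S$ is \emph{compressed} if it meets every line parallel to an axis in an initial segment of the sequence $0,1,-1,2,-2,\dots$. Fix a compressed set $S$ of $N$ points. Give the edges in direction $p\in\cP$ the weight $1/p$. For any lattice point $x$, let $d(x)$ be the total weight of the edges at $x$ that join $S$ to its complement. Let $x$ be uniform on $S$, and put
$$
g=d(x)-b,\qquad\Delta=\EE g,\qquad c_0=e^{-4}/6 .
$$

\begin{proposition}\label{prop:iso}
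If $D$ is large enough, then $\Delta\ge0$ and
\begin{gather}
\Big(1+\frac{\log D-O(1)}\ell\Big)\EE g_+^2-c_0\EE g_+^3+\frac{tH^*}2\le\Delta+O(ts_0),\label{pos}\\
\EE g_-^2\ll\Delta/\ell+1/s_0,\label{neg}\\
\frac1N\sum_{x\notin S}d(x)^2\le\EE g^2+O(\Delta/\ell+1/s_0).\label{out}
\end{gather}
\end{proposition}

We first fix $p\in\cP$ and its past, and omit the subscript $p$ where possible. The law $\mu=\mu_p$ is a mixture of uniform laws on initial segments, so $\mu(0)\ge\mu(1)\ge\mu(-1)\ge\cdots$. Let $\xi^\pm$ be the indicator of $x\pm\be_p\notin S$ and let $\xi=\xi^++\xi^-$, so that $d=\sum\xi_p/p$. Then $\xi^\pm$ vanishes when $\pm x_p<0$, and
\begin{equation}\label{xi}
\EE_p[\xi^\pm\one_{x_p=\pm j}]=\mu(\pm j)-\mu(\pm(j+1))\qquad(j\ge0).
\end{equation}

Let $\beta=2y/p$ and $\omega(\beta)=\min_k(\beta/k+\log k)$, so that $\psi_p=t\omega(\beta)$. The number $\epsilon=e^{-2-\omega(\beta)}$ increases with $p$. From $\max(0,1+\log\beta)\le\omega(\beta)\le1+\log(1+\beta)$ we get
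\begin{equation}\label{eps}
\epsilon\gg p/y,\qquad(2+3\beta)\epsilon\le1 .
\end{equation}
The set $T=\{j:\mu(j)>\epsilon\}$ is an initial segment, possibly empty. Define
\begin{gather*}
h=\mu(0),\qquad q=\sum_j\mu(j)^2,\qquad\rho=1-\mu(T),\qquad\iota=-\log\max(\mu(x_p),\epsilon),\\
m=\psi_p-t\EE_p\iota,\qquad\delta=\frac{2q}p-m,\qquad\Delta_p=\frac{2h}p-m=\delta+\frac{2(h-q)}p .
\end{gather*}
Note that $q\le h$, and that $\EE_p\xi=2h$ by (\ref{xi}). Thus $\Delta_p$ measures the excess boundary in direction $p$.

\begin{lemma}\label{lem:ent}
We have $\delta\ge t\rho$ and $m\le\delta+4t$.
\end{lemma}

\begin{proof}
Every finite probability vector $\nu$ satisfies $\beta'\sum\nu(j)^2+H(\nu)\ge\omega(\beta')$ for all $\beta'>0$. This is due to Harremo\"es and Tops\o e \cite{HT}, and here is a short proof. If a minimizer on the simplex had two positive entries $u>v$, the first and second order conditions would give
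$$
\frac{\log u-\log v}{u-v}=2\beta'\ge\frac12\Big(\frac1u+\frac1v\Big),
$$
contrary to the strict convexity of $1/x$. So a minimizer is uniform on its support.

The optimal $k$ in $\omega(\beta')$ has $\beta'/k\le2$, as one sees by comparing it with $k+1$. Since $1/k$ is the slope of $\omega$, it follows that $\omega(\vartheta\beta)\ge\omega(\beta)+2\log\vartheta$ for $0<\vartheta\le1$. Now take $\nu$ to be $\mu$ conditioned on $T$. This gives
\begin{align*}
\vartheta\beta q+\EE_p\iota&\ge(1-\rho)\big(\omega(\vartheta(1-\rho)\beta)-\log(1-\rho)\big)+\rho(\omega(\beta)+2)\\
&\ge\omega(\beta)+\rho+2\log\vartheta,
\end{align*}
where the first term on the right is absent if $\rho=1$. With $\vartheta=1$ we get $\delta\ge t\rho$. With $\vartheta=\frac12$ we get $m+\delta=2q/p\ge2m-4t$.
\end{proof}

Put $\sigma=D\log(s/p)/\ell$ if $p\le s$, and $\sigma=0$ otherwise. Then $0\le\sigma\le\frac12$. Let $\tau^\pm=\mu\{j:\pm(j-x_p)>0\}$ and $\alpha^\pm=\sigma/2+(1-\sigma)\tau^\pm$. For every $v\ge0$,
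\begin{equation}\label{split}
\frac{2v\xi}p\le A_p+B_p(v),\qquad A_p:=\frac2p\sum_\pm\alpha^\pm\xi^\pm,\quad B_p(v):=\frac2p\sum_\pm(v-\alpha^\pm)_+ .
\end{equation}
The point of this splitting is that $A_p$ does not involve $v$, while $B_p(v)$ does not involve the coordinates after $p$.

\begin{lemma}\label{lem:cal}
For $v\ge0$ and $v^*=\min(2v,1)$,
$$
\EE_p[A_p+B_p(v)]\le\Delta_p+v^*m+E_p(v),\qquad
E_p(v):=\begin{cases}\one_{v>\epsilon}\,2v^2/p,&p>s,\\ \one_{2v>\sigma}\,4v^2/p+4t\sigma,&p\le s.\end{cases}
$$
\end{lemma}

\begin{proof}
By (\ref{xi}) and summation by parts, $\EE_p\sum_\pm\tau^\pm\xi^\pm=h(1-h)-(q-h^2)=h-q$. Hence
$$
\EE_pA_p=\Delta_p-\delta+\sigma(m+\delta).
$$
Let $F(v)=\EE_p\sum_\pm(v-\tau^\pm)_+$. We claim that
\begin{equation}\label{F}
F(v)\le v^2+v^*q\quad(v\ge0),\qquad F(v)\le2vq+3v\rho\quad(0\le v\le\epsilon).
\end{equation}

Tile $[0,1]$ by intervals of lengths $\mu(j)$ in increasing order of $j$. Then $\tau^-$ is the left endpoint of the interval of $x_p$. Suppose that the interval of $j$ meets $[0,v]$ in length $a$. Its contribution to $\EE_p(v-\tau^-)_+$ exceeds the integral of $(v-u)_+$ over it by
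$$
\mu(j)a-a^2/2\le\min(\mu(j)a,\ \mu(j)^2/2).
$$
The same holds for $\tau^+$ after reflection. Thus $F(v)\le v^2+q$. For $v\le\frac12$ we also get $F(v)\le v^2+\int_0^v(\varphi(u)+\varphi(1-u))\,du$, where $\varphi(u)$ is the length of the interval containing $u$. As $0$ is a median of $\mu$, this integrand is non-decreasing on $[0,\frac12]$. Its integral over that range is $q$, so its integral over $[0,v]$ is at most $2vq$. This proves the first bound.

The second bound is trivial if $T$ is empty. Otherwise, $\tau^+<\epsilon$ forces $x_p\ge\max T$, and $\tau^-<\epsilon$ forces $x_p\le\min T$. The endpoints of $T$ carry its smallest masses, so $F(v)\le v(\rho+2(1-\rho)/|T|)$. Finally $q\ge(1-\rho)^2/|T|$ gives $(1-\rho)/|T|\le q+\rho$, and (\ref{F}) follows.

If $2v>\sigma$, apply the first bound at $v'=(v-\sigma/2)/(1-\sigma)$ to get
$$
\EE_pB_p(v)=\frac{2(1-\sigma)}pF(v')\le\frac{2v^2}{(1-\sigma)p}+(v^*-\sigma)(m+\delta).
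$$
Since $v^*\delta\le\delta$, this suffices unless $p>s$ and $v\le\epsilon$. In that case the second bound, Lemma \ref{lem:ent} and (\ref{eps}) give $\EE_pB_p(v)\le2vm+(2+3\beta)v\delta\le v^*m+\delta$. Lastly, if $2v\le\sigma$, then $B_p(v)=0$ and
$$
\sigma(m+\delta)\le v^*(m+\delta)+(\sigma-v^*)(2\delta+4t)\le v^*m+\delta+4t\sigma .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
All sums over $p$ are over $\cP$. Put
$$
\delta_0=t\Big(L-\sum\iota_p\Big),\qquad Z_0=t\sum(\iota_p-\EE_p\iota_p).
$$
By (\ref{chain}) we have $0\le\delta_0\ll1/\ell$ and $\EE\delta_0\ge tH^*$. The terms of $Z_0$ are martingale differences of size $O(1/p)$, so $\EE Z_0^2\ll1/s_0$. The definitions give
\begin{equation}\label{budget}
\sum m_p=b+\delta_0+Z_0,\qquad\Delta=\EE\Big[\delta_0+\sum\Delta_p\Big]\ge0 .
\end{equation}

\emph{Proof of (\ref{pos}).} Let $0\le v\le2$. By Mertens' theorem, the sum of $1/p$ over the $p\le s$ with $\sigma_p<2v$ is $O(v/D+1/\ell)$. By (\ref{eps}), its sum over the $p>L$ with $\epsilon_p<v$ is $O(\log(2+v\ell)/\ell)$, which is at most $c_0v/4+O(1/\ell)$. Also $\sum\sigma_p\ll Ds_0$, and
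$$
\sum_{s<p\le L}\frac2p=1-\frac{2\sqrt e\log D+O(1)}\ell .
$$
So for large $D$,
\begin{equation}\label{Esum}
\sum E_p(v)\le\Big(1-\frac{\log D-O(1)}\ell\Big)v^2+c_0v^3+O(ts_0).
\end{equation}

Let $Z(v)=\sum(B_p(v)-\EE_pB_p(v))$. Then $Z(0)=0$, and for each $u$ the right derivative $Z'(u)$ is a sum of martingale differences of size $O(1/p)$. Using $Z'\le(u+t)/\ell+\ell Z'^2/(u+t)$, we obtain
$$
Z(v)+v^*Z_0\le\frac{2v^2}\ell+Y,\qquad Y:=2t+\ell Z_0^2+\ell\int_0^2\frac{Z'(u)^2}{u+t}\,du,
$$
and $\EE Y\ll t+\ell^2/s_0\ll ts_0$. Moreover
$$
v^*(b+\delta_0)-2vb\le\delta_0/2+O(v^2/\ell).
$$
Indeed, the left side is $2v\delta_0$ if $v\le\frac14$, and it is $O(1/\ell)$ in any case.

Now sum (\ref{split}) over $p$ and use Lemma \ref{lem:cal} and (\ref{budget}). For every $x\in S$ and every $v\in[0,2]$ we get
$$
2vg\le\sum(A_p-\EE_pA_p)+\sum\Delta_p+\frac{\delta_0}2+\sum E_p(v)+O(v^2/\ell)+Y .
$$
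Take $v=g_+(x)$ and average over $x$. The first sum has mean zero, and (\ref{pos}) follows from (\ref{budget}) and (\ref{Esum}).

\emph{Proof of (\ref{neg}).} Let $w_p=\one_{x_p=\max T}+\one_{x_p=\min T}$, with $w_p=0$ if $T$ is empty. We have
\begin{equation}\label{wall}
\frac\epsilon p\,\EE_p(w_p-\xi_p)_+\le\Delta_p,\qquad0\le\frac\epsilon p(2h-\EE_pw_p)\le\Delta_p .
\end{equation}
For the first bound, note that $\EE_p(w_p-\xi_p)_+\le\rho$ by (\ref{xi}), and that $2\epsilon/p\le t$. For the second, $h-q=\sum_k\mu(k)(h-\mu(k))\ge\epsilon(h-\mu(j))$ for every $j\in T$; and if $T$ is empty, then $2\epsilon h/p\le t=t\rho\le\Delta_p$.

Let $0\le u\le1$. By (\ref{budget}), $-g\le\sum(m_p-\xi_p/p)-Z_0$. There are $O(uy/\ell)$ primes with $\epsilon_p<u$, and for each of them $um_p\le\Delta_p+4tu$ by Lemma \ref{lem:ent}. The other primes form a final segment of $\cP$. For them, $m_p\le2h_p/p$ and (\ref{wall}) give
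$$
u\Big(m_p-\frac{\xi_p}p\Big)\le\Delta_p+\frac{\epsilon_p}p(w_p-\xi_p)_++u\,\frac{\EE_pw_p-w_p}p .
$$
Hence $-ug\le Y_1+uY_2+O(u^2/\ell)$, where
$$
Y_1=\sum\Big(\Delta_p+\frac{\epsilon_p}p(w_p-\xi_p)_+\Big),\qquad Y_2=|Z_0|+\max_z\Big|\sum_{p\ge z}\frac{\EE_pw_p-w_p}p\Big| .
$$
Here $\EE Y_1\le2\Delta$, and $\EE Y_2^2\ll1/s_0$ by Doob's inequality. Since $g_-\le|b|\ll1/\ell$, we may take $u=c\ell g_-$ with a small absolute $c>0$. This yields $g_-^2\ll Y_1/\ell+Y_2^2$, and (\ref{neg}) follows.

\emph{Proof of (\ref{out}).} Let $p\ne p'$, and let $N_{pp'}$ be the number of planes parallel to $\be_p,\be_{p'}$ that meet $S$. In each such plane, $S$ meets each closed quadrant in a non-empty Young diagram. The staircase of a Young diagram has one more convex corner than concave corners. So for each of the four choices $\be=\pm\be_p$, $\be'=\pm\be_{p'}$,
$$
\#\{x\in S:x+\be,\,x+\be'\notin S\}-\#\{x\notin S:x-\be,\,x-\be'\in S\}=N_{pp'} .
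$$
On each plane $\mu_p(x_p)\mu_{p'}(x_{p'})$ sums to at most $1$, as we see by summing over the later coordinate first. Thus $N_{pp'}\ge N\,\EE[\mu_p(x_p)\mu_{p'}(x_{p'})]$. Expand $d(x)^2$ and bound the diagonal terms trivially to get
$$
\frac1N\sum_{x\notin S}d(x)^2\le\EE d^2-\EE\Big[\Big(\sum\frac{2\mu_p(x_p)}p\Big)^2\Big]+O(1/s_0).
$$
By (\ref{budget}), the inner sum has mean $b+\EE[\delta_0+\sum\delta_p]$, which lies in $[b,b+\Delta]$. Its mean square is therefore at least $b^2-2|b|\Delta$. Since $\EE d^2=\EE g^2+2b\Delta+b^2$, we obtain (\ref{out}).
\end{proof}

\section{Proof of Theorem \ref{thm:gcd}: the upper bound}

By a rearrangement inequality of Hardy, Littlewood and P\'olya \cite[Theorem 371]{HLP}, the sum $\sum_{i\in A,j\in B}p^{-|i-j|}$ does not decrease when finite sets $A,B\subset\mathbb Z$ are replaced by the initial segments of $0,1,-1,2,-2,\dots$ of the same sizes. So $Q(\one_S)$ does not decrease when we do this on all lines in one direction. Each non-trivial step lowers the sum of the positions, in this ordering, of all coordinates of all points of $S$. We may therefore assume that $S$ is compressed.

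Let $f=\one_S/\sqrt N$, and write $\langle\,\cdot\,\rangle=\mathbb E[\,\cdot\,|\widehat f|^2]$. Put
$$
U=\sum_{p\in\cP}\frac{|1-X(p)|^2}p,\qquad W=U-b,\qquad V=V_{8y}.
$$
We have $\sum_{p\le s_0}\psi_p\ll ts_0$, so $\sum_{p\le8y}a_p\le\log M_0(N)+b+O(ts_0)$. By (\ref{model}) and (\ref{symbol}),
\begin{equation}\label{reduce}
Q(f)\le M_0(N)\,e^{O(ts_0)}\langle e^{V-W}\rangle .
\end{equation}
Since $-|b|\le W\le4$, Taylor's formula gives, for any fixed $\eta>0$,
\begin{align*}
e^{V-W}&\le e^{-W}+V+O(|VW|+V^2e^{|V|})\\
&\le1-W+\big(\tfrac12+O_\eta(1/\ell)\big)W^2-c_0UW^2+V+\eta\ell V^2e^{|V|}.
\end{align*}

We first treat $V$. Let $k_p(x)$ be the number of points of $S$ on the line through $x$ in direction $p$. Then $\EE\log k_p$ is the entropy of $x_p$ given all other coordinates, so the chain rule gives
$$
\langle V\rangle=\sum_{p>8y}\frac2p\,\EE\Big[1-\frac1{k_p}\Big]\le\frac t4\sum_{p>8y}\EE\log k_p\le\frac{tH^*}4 .
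$$
Split $S$ into slices $S'$ by fixing the coordinates $p\le8y$. Different slices are orthogonal against any function of $V$, and $\sum(|S'|/N)\log|S'|\le H^*$. Lemma \ref{lem:large}, applied to each slice, gives $\ell\langle V^2e^{|V|}\rangle\ll t(H^*+1)$. With a small absolute $\eta$, the two terms in $V$ thus contribute at most $tH^*/3+O(t)$.

Next, $W\widehat f=\widehat G/\sqrt N$, where $G=d-b$ on $S$ and $G=-d$ off $S$. Hence $\langle W\rangle=\Delta$, and by (\ref{neg}) and (\ref{out}),
$$
\langle W^2\rangle=\EE g^2+\frac1N\sum_{x\notin S}d(x)^2\le2\EE g_+^2+O(\Delta/\ell+1/s_0).
$$
Across an edge from $x\in S$ to the complement, $G$ changes by at least $g_+(x)$ in absolute value. Therefore
$$
\langle UW^2\rangle=\frac1N\sum_{p\in\cP}\frac{\cE_p(G)}p\ge\EE[d\,g_+^2]\ge\EE g_+^3-|b|\,\EE g_+^2 .
$$
Altogether, with an absolute constant $C$,
$$
\langle e^{V-W}\rangle\le1-\Big(1-\frac C\ell\Big)\Delta+\Big(1+\frac C\ell\Big)\EE g_+^2-c_0\EE g_+^3+\frac{tH^*}3+O(ts_0).
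$$
Insert the lower bound (\ref{pos}) for $\Delta$. If $D$ is a large enough absolute constant, the resulting coefficients of $\EE g_+^2$, $\EE g_+^3$ and $tH^*$ are all non-positive. So (\ref{reduce}) gives $\Gamma(N)\le M_0(N)(1+O(ts_0))$. Since $M_0(N)\,ts_0\asymp L^{1/\sqrt e-1}/\ell$, the proof is complete. \qed

\section{Proof of Theorem \ref{thm:exp}}

By Theorems \ref{thm:spec} and \ref{thm:gcd} it is enough to expand $M_i(N)$. Put $m=\ell+\log\ell$ and $y=e^{m+w}$. By (\ref{y}) we may restrict to $|w|\le1$. Lemma \ref{lem:Sigma} gives
$$
m\Big(\frac Ly+\Sigma_i(y)-\log(\kappa m^2)\Big)=\frac m\ell e^{-w}+2m\log\Big(1+\frac wm\Big)+\sum_{j<J}\frac{mA_{i,j}}{(m+w)^{j+1}}+O(\ell^{-J}).
$$
Apart from the error term, the right side is analytic in $w$, $1/\ell$ and $(\log\ell)/\ell$. When the last two variables vanish it equals $e^{-w}+2w+A_{i,0}$, which has the non-degenerate minimum $2C_i$ at $w=-\log2$. By the implicit function theorem, the minimum over $w$ is an analytic function $\Omega$ of those two variables near the origin. Hence
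$$
\sqrt{M_i(N)/\kappa}=m+m\big(e^{\Omega/(2m)}-1\big)+O(\ell^{-J}).
$$
The middle term is analytic in the same variables, with value $C_i$ at the origin. Its Taylor series is the claimed expansion.

The numbers $u_k=2/(k(k+1)\log(1+1/k))$ decrease with $k$, so
$$
2-\phi_0(u)=\sum_{k\ge1}\frac2{k(k+1)}\Big(1-\frac u{u_k}\Big)_+ .
$$
Termwise integration gives $A_{0,0}=\sum_k2(\log u_k-1)/(k(k+1))$, and the formula for $C_0$ follows. Finally $\phi_1\le\phi_0$ everywhere, and $\phi_1(u)<2=\phi_0(u)$ for $u\ge u_1$. Thus $C_1>C_0$. \qed

\section{Discussion of the lower order terms}

The shape $\log_2N+\log_3N+C$ also occurs in the large values of $|\zeta(1+it)|$. It is conjectured by Granville and Soundararajan \cite{GS}, and a lower bound of this shape is proved in \cite{AMM}. The link with the zeta function explained in \cite{LR} thus persists to the second term. It cannot account for both third terms, since $C_0\ne C_1$.

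The exponent $1/\sqrt e$ is most easily seen in Section \ref{sec:lower}. Rounding the corners of a box at the primes in $(s,L]$ has a cost proportional to $\lambda=\sum_{s<p\le L}2/p$ and a gain proportional to $\lambda^2$, and $\lambda$ passes through $1$ near $s=L^{1/\sqrt e}$. That rounding might help is suggested by the fact that, in fixed dimension, the limiting edge-isoperimetric shapes of Cayley graphs on $\mathbb Z^d$ are zonotopes \cite{BE}. We have determined only the orders of the two differences in Theorems \ref{thm:spec} and \ref{thm:gcd}, and asymptotic formulas for them remain open.

\end{document}
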